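# Monoid varieties with continuum many subvarieties: a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jackson and Lee proved that a monoid variety has continuum many subvarieties if $xyxy$ is an isoterm for it. We replace this sufficient condition by an exact criterion. It applies to every variety for which $x^2$ is an isoterm, every aperiodic variety for which $xyx$ is an isoterm, and every aperiodic variety with central idempotents. Such a variety has continuum many subvarieties if and only if it lies in none of seven explicit varieties.

## 1. Introduction

All varieties are varieties of monoids. A word $w$ is an *isoterm* for $\mathbf V$ if $\mathbf V$ satisfies no nontrivial identity $w\approx w'$. For a set $W$ of words, $M(W)$ is the Rees quotient of the free monoid by the ideal of words that are not factors of words in $W$.

### Previous results

Jackson and Lee [8] proved that a variety has $2^{\aleph_0}$ subvarieties if $xyxy$ is an isoterm for it, or if all Zimin words are. Glasson [1] proved the same for $xy^2x$, and Gusev [3] for $x^2y^2$. Further examples are in [2]. Every variety has either countably many or continuum many subvarieties [11], but that result does not say which.

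In the other direction, Lee [9] proved that every subvariety of the variety $\mathbf O$ below is finitely based. Gusev classified the aperiodic varieties that are distributive [4] or Cross [6]. The closest work is his preprint [5] on chain conditions for aperiodic varieties with central idempotents, discussed below.

### The new result

A letter is *simple* in a word if it occurs once, and *multiple* if it occurs more often. The simple letters cut a word into *blocks*, which may be empty. Put

$$\sigma_1:\ xytxsy\approx yxtxsy,\qquad \sigma_2:\ xtysxy\approx xtysyx,\qquad \sigma_3:\ xtxysy\approx xtyxsy .$$

In the following schemes, $x,y$ are distinct letters and $p,q,r,f,g$ range over all words such that **every letter of $f$ and $g$ is multiple in the left side**.

$$
\begin{array}{lll}
\mathrm C: & p\,xy\,r\,xfy\,q\approx p\,yx\,r\,xfy\,q,\\
\mathrm L_k: & p\,x^{k-1}fx\,q\approx p\,x^kf\,q & (k=2,3),\\
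\mathrm K: & p\,xyfx\,q\approx p\,yxfx\,q & (y\text{ occurs at least twice in }q),\\
\mathrm I: & p\,xfgx\,q\approx p\,xfxgx\,q .
\end{array}
$$

A star denotes the mirror image of an identity or variety. Define

$$\mathbf O=[\sigma_2,\sigma_3],\quad \mathbf P=[\mathrm C,\mathrm C^*,\mathrm L_2],\quad \mathbf S=[\sigma_3,\mathrm C,\mathrm C^*,\mathrm K,\mathrm K^*,\mathrm L_3],\quad \mathbf T=[\mathrm C,\mathrm C^*,\mathrm I].$$

Call $\mathbf V$ *wild* if there is an infinite set of identities none of which follows from the others together with the identities of $\mathbf V$. The power set of $\mathbb N$ then order-embeds in the subvariety lattice of $\mathbf V$.

**Theorem.** *Suppose that one of the following holds:*

- *(a) $x^2$ is an isoterm for $\mathbf V$;*
- *(b) $\mathbf V$ is aperiodic and $xyx$ is an isoterm for $\mathbf V$;*
- *(c) $\mathbf V$ is aperiodic with central idempotents.*

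*If $\mathbf V$ is contained in one of*
$$\mathbf O,\ \mathbf O^*,\ \mathbf P,\ \mathbf P^*,\ \mathbf S,\ \mathbf S^*,\ \mathbf T,$$
*then its subvariety lattice is countable and satisfies the descending chain condition (DCC). Otherwise $\mathbf V$ is wild and has $2^{\aleph_0}$ subvarieties.*

Case (a) covers every monoid having an element whose square lies in no subgroup. Case (c) covers every $M(W)$. Varieties outside (a)–(c), such as those of periodic groups, are not classified here.

**Corollary 1.** *It is decidable whether a finite monoid whose variety satisfies (a), (b) or (c) generates a variety with continuum many subvarieties.*

**Corollary 2.** *A variety satisfying (a), (b) or (c) is wild if it violates both $xytxy\approx yxtxy$ and $xytxy\approx xytyx$.*

Corollary 2 applies to $M(xyxy)$, to $M(xy^2x)$ and to the Rees quotient of the Zimin words. It also applies to $M(x^2)\times G$ for every nonabelian group $G$. The monoid $M(x^2y^2)$ violates $\sigma_3,\mathrm L_2,\mathrm L_2^*,\mathrm I$. So the Theorem contains all four isoterm results quoted above. Within (a)–(c), it also answers [8, Question 6.4(i)]: uncountability is always witnessed by an independent system.

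### Relation to Gusev's work

The plain instances of $\mathrm C$ and $\mathrm L_2$ (see §2), and the reduction for $\mathbf P$ in §3, appear in [5]. Insertion identities of the kind $\mathrm I$ appear in [4].

The preprint [5] states that, in case (c), DCC holds only inside $\mathbf O,\mathbf O^*,\mathbf P,\mathbf P^*$. That list needs to be supplemented. The monoid $M(\{ytx^2y,\ yx^2ty\})$ violates $\sigma_1,\sigma_2,\mathrm L_2,\mathrm L_2^*$, but it lies in $\mathbf S$. Indeed, in these two words no letter occurs three times and no factor of length two is repeated. The only adjacent distinct multiple letters are two first or two last occurrences, whose other occurrences lie in different blocks. Hence no defining identity of $\mathbf S$ changes either word.

The proof uses no result of [5]. Its external ingredients are Lee's theorem on $\mathbf O$, Higman's lemma [7], and the existence of an infinite antichain of permutations under pattern containment [10].

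## 2. Frames and equational lemmas

Words are *equivalent* if they are equal modulo the identities under discussion. *Restricting* an identity means deleting some letters. When an identity is applied, its simple letters may absorb arbitrary factors.

An occurrence is *middle* if it is neither the first nor the last occurrence of its letter. A letter is *gathered* if its occurrences in each block are consecutive. A *run* is a maximal factor that is a power of a letter.

Thus $\sigma_3$ swaps a non-first occurrence with an adjacent non-last one. The scheme $\mathrm C$ swaps adjacent letters that both occur later in a common block. We also use
$$\mathrm D:\ p\,xfx\,q\approx p\,x^2fx\,q,\qquad\qquad \lambda_n:\ bt\,x^nb\approx bt\,bx^n\quad(n\ge2),$$
with the same convention on $f$. We call $f$ the *filler* of an instance of a scheme.

A *frame* is a word $F$, avoiding $x$ and $y$, in which each letter occurs once or twice. Letters occurring twice are *inner*. The others are divided into *left* letters $b_1,\dots,b_k$ and *right* letters $a_1,\dots,a_l$. These two lists may be in any order and are part of the frame. For a word $B$ in $x$, $y$ and the letters of $F$, put
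$$\langle B\rangle=t_1b_1\cdots t_kb_k\;t\,B\,s\;a_1s_1\cdots a_ls_l ,$$
where the *separators* $t,s,t_i,s_j$ are new letters. The block between $t$ and $s$ is *central*, and the others are *outer*. The position of a left or right letter means that of its central occurrence.

A frame is *plain* if it has no inner letters. It is a *square frame* if each inner letter occurs as a factor $z^2$. The *atoms* of a square frame are these squares and its left and right letters.

The *framed instances* of the schemes are:

- for $\mathrm L_k$: $\langle x^{k-1}Fx\rangle\approx\langle x^kF\rangle$;
- for $\mathrm D$: $\langle xFx\rangle\approx\langle x^2Fx\rangle$;
- for $\mathrm C$: both sides are $\langle xFy\rangle$ with one extra outer block somewhere on the left, equal to $xy$ on one side and $yx$ on the other;
- for $\mathrm K$: $\langle xyFx\rangle\approx\langle yxFx\rangle$, with two extra outer blocks $y$ somewhere on the right.

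Extra blocks come with new separators. An instance whose filler avoids the displayed letters and contains no letter three times follows from a framed instance with the same filler.

By restriction, a framed identity that fails still fails when letters are added to its frame. Frames on disjoint letters can be concatenated, sharing $t$ and $s$.

**Lemma 1.** *Assume $\sigma_3$.*

*(a) A middle occurrence can be moved freely in its block as long as it stays middle. Hence a letter occurring in more than one block can be gathered.*

*(b) Suppose $x^kfx$ lies in a block, $k\geq1$, $f$ avoids $x$, and each letter of $f$ occurs outside $f$. Let $f'$ be the subword of $f$ formed by the letters occurring to the left of $f$, and let $f''$ be the rest. Then $f$ can be replaced by $f'f''$, and $x^kfx$ by $f'x^{k+1}f''$.*

*(c) $\lambda_n$ implies $\lambda_{n+1}$.*

*Proof.* Part (a) is immediate. In (b), the occurrences in $f'$ are non-first and those in $f''$ are non-last. For (c), $bt\,x^{n+1}b\approx bt\,xbx^n\approx bt\,bx^{n+1}$. ∎

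**Lemma 2.**

*(a) Plain $\mathrm L_2$ implies $\mathrm L_2$. Given $\sigma_3$, framed $\mathrm L_3$ implies $\mathrm L_3$, and $\lambda_2$ implies $\mathrm L_2$.*

*(b) Given one of $\mathrm L_2,\mathrm L_2^*,\sigma_3$, plain $\mathrm C$ implies $\mathrm C$.*

*(c) If $\mathrm D,\mathrm D^*$ hold for square frames, they hold in general. If $\mathrm C$ also holds for square frames, it holds in general.*

*(d) Given $\sigma_3$, $\mathrm C$, and one of $\mathrm L_3,\mathrm L_3^*$, framed $\mathrm K$ implies $\mathrm K$.*

*Proof.* (a) Induct on $|f|$. If $f=f_1xf_2$, then
$$x^{k-1}f_1xf_2x\approx x^kf_1f_2x\approx x^{k+1}f_1f_2\approx x^kf_1xf_2 .$$
Suppose next that a letter $z$ occurs at least $k$ times in $f$. Using $\sigma_3$ if $k=3$, we may assume $f=f_1z^{k-1}f_2zf_3$. By induction,
$$z^{k-1}f_2zf_3x\approx z^kf_2f_3x\approx z^{k-1}f_2f_3xz .$$
This shortens the filler of $x$. Move $x$ by induction, then move $z$ back in the same way. All other instances follow from framed ones, which are plain if $k=2$. Finally, Lemma 1(b) and $\lambda_2$ give plain $\mathrm L_2$.

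(b) We may assume that $f$ avoids $x,y$. It suffices to remove repetitions from $f$ by the same steps on both sides. With $\mathrm L_2$, move the later of two equal letters past $y$. With $\mathrm L_2^*$, move the earlier one in front of $x$. With $\sigma_3$, repeatedly move the leftmost non-last occurrence in $f$ in front of $x$; everything it passes is non-first.

(c) Induct on the number of distinct letters in $f$, assuming that $f$ avoids $x$. By induction, we can double every occurrence of every letter repeated in $f$. The filler is then a substitution image of a square frame. Apply the framed identity and undo the doubling. The same doubling works for $\mathrm C$.

(d) If $f$ contains $y$, use $\mathrm C$. Otherwise we may assume that $f$ avoids $x$. If a letter occurs at least three times in $f$, move one occurrence out of $xyfx$: to the right by $\sigma_3,\mathrm L_3$, or to the left by $\sigma_3,\mathrm L_3^*$. Do the same on the other side, and repeat. ∎

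**Lemma 3.** *Assume $x^2\approx x^3$ and plain $\mathrm C,\mathrm C^*$. All words in $x,z$ with both letters multiple and at least three runs are equivalent. Consequently*
$$XY_1Y_2X\approx XY_1XY_2X$$
*whenever $X,Y_1,Y_2\in\{x,z\}^*$ and the left side has no simple letter.*

*Proof.* A factor $xz$ or $zx$ can be reversed whenever there is a disjoint such factor. The factors at the first and last run boundaries are disjoint. Using the last, make the word begin with $xz$. Using this prefix, sort the rest. We obtain, for some $i,j\ge1$,
$$xzx^iz^j\approx zx^{i+1}z^j\approx zx^2z^j\approx xzxz^j\approx xz^{j+1}x\approx xz^2x .$$
For the consequence, let $X$ be nonempty. Then both sides are powers of one letter, or both have at least three runs. ∎

## 3. The seven varieties satisfy DCC

DCC implies countability, since it makes each subvariety finitely based relative to the whole variety. For $\mathbf O$, DCC follows from Lee's theorem. By duality it remains to treat $\mathbf P,\mathbf S,\mathbf T$.

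### Elementary identities

For a tuple $e$ of nonnegative integers, put $[e]=x^{e_0}t_1x^{e_1}\cdots t_kx^{e_k}$. We use two kinds of identities:
$$\text{(E1)}\quad [e]\approx[e'],\qquad\qquad \text{(E2)}\quad \alpha U\beta\approx\alpha U'\beta .$$
Here $e,e'$ have the same length and $U,U'\in\{x,y\}^*$. The contexts are $\alpha=c_1t_1\cdots c_kt_k$ and $\beta=s_1d_1\cdots s_ld_l$, with $c_i,d_j\in x^*\cup y^*$.

Along any descending chain of varieties, the sets of valid identities (E1) stabilize. To see this, call $e$ *reducible* if $[e]$ is equivalent to some $[e']$ with $e'$ lexicographically smaller. If a subsequence of $d$ dominates a reducible tuple, then applying the corresponding identity shows that $d$ is reducible. By Higman's lemma, the sets of reducible tuples stabilize. Two comparable varieties with the same reducible tuples satisfy the same identities (E1), since each class contains exactly one irreducible tuple.

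An identity (E2) implies those with the same $U,U'$ and larger contexts in Higman's order. So the valid identities (E2) stabilize if $(U,U')$ ranges over a finite set. They also stabilize if $(U,U')=(x^my^n,y^nx^m)$ and validity is preserved when the exponents that vary are increased.

It therefore suffices to define subvarieties by such identities. Commutative varieties are defined by commutativity and (E1).

Let $\mathbf W$ be a noncommutative variety satisfying $\mathrm C,\mathrm C^*$. Then $x$ is an isoterm, since $x\approx x^k$ with $k\ge2$ gives $xy\approx(xy)^k\approx(yx)^k\approx yx$. Hence $xy$ is an isoterm. The two sides of any identity $u\approx v$ of $\mathbf W$ thus have the same letters, and the same simple letters in the same order.

In each case below, we first use (E1) to make corresponding blocks rearrangements of each other. We match equal letters in order and induct on the number of inversions. The task is then to swap an adjacent pair of $u$ that is inverted in $v$. If its letters are $x,y$, the *reduced identity* is the restriction of $u\approx v$ to $x$, $y$ and the simple letters.

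### The variety $\mathbf P$

Gather all letters by $\mathrm L_2$. For each multiple letter $x$, apply to $u$ the restriction of $u\approx v$ to $x$ and the simple letters. This equalizes the exponents, and can be done without splitting any run.

Let $x^my^n$ be adjacent inverted runs. If $x,y$ share another block, then $\mathrm C$ or $\mathrm C^*$ swaps the runs. Otherwise the reduced identity is $\alpha x^my^n\beta\approx\alpha y^nx^m\beta$, with $x,y$ multiple, and it swaps them. This identity implies
$$\alpha y^nx^{m+1}\beta\approx\alpha x^my^nx\beta\approx\alpha x^{m+1}y^n\beta,$$
and similarly for $n$. So $\mathbf P$ satisfies DCC.

### The variety $\mathbf S$

A chain that enters $\mathbf P$ or $\mathbf P^*$ stabilizes. By Lemma 2(a), we may therefore assume that $\mathbf W$ violates $\lambda_2$ and $\lambda_2^*$.

Then $tx^2s$ is an isoterm. Indeed, suppose $tx^2s\approx x^itx^jsx^k$. If $k\ge1$, then
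$$bt\,x^2b\approx bt\,x^{i+j}bx^k\approx bt\,bx^{i+j+k}\approx bt\,bx^2,$$
which is $\lambda_2$. So $k=0$, and dually $i=0$. Since $\sigma_3$ and $\mathrm L_3$ imply $\lambda_3$, the case $j\ge3$ would also give $\lambda_2$.

Thus a letter occurring exactly twice in $u$, in one block, occurs exactly twice in the same block of $v$. Every other multiple letter can be gathered by Lemma 1(a) and $\mathrm L_3$. So (E1) equalizes the blocks, one letter at a time.

An adjacent inverted pair is swapped by $\sigma_3$ unless both occurrences are first or both are last. We treat two first occurrences, assuming either $\mathrm L_3$ or $\mathrm L_3^*$. The mirror argument then covers two last occurrences.

If the letters occur later in a common block, use $\mathrm C$. Otherwise one of them, say $y$, is not repeated in the present block. By $\sigma_3$, the reduced identity is equivalent to
$$x^my\,\beta\approx yx^m\beta,\qquad y\text{ occurring in }\beta. \tag{1}$$
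There are three cases.

- If $x$ occurs in $\beta$, gather $x$ and $y$ by Lemma 1(a), apply (1), and undo the gathering.
- If $x$ does not occur in $\beta$ and $m=2$, then $y$ occurs at least twice in $\beta$, since $\lambda_2^*$ fails. Use $\mathrm K$.
- If $x$ does not occur in $\beta$ and $m\ge3$, then $\sigma_3,\mathrm L_3$ gather $x$ at its first occurrence, and (1) applies as before. With $\mathrm L_3^*$, gathering $x$ at its last occurrence gives the same word before and after the swap.

Finally, (1) gives $yx^{m+1}\beta\approx x^myx\beta\approx x^{m+1}y\beta$. So $\mathbf S$ satisfies DCC.

### The variety $\mathbf T$

Here $x^2\approx x^3$. By $\mathrm I$, we may assume that each letter occurs at most twice in each block.

Let $[e]\approx[e']$ be the restriction of $u\approx v$ to a multiple letter $x$ and the simple letters. Put $d_i=2$ if $e_i=2$, and $d_i=e_i'$ otherwise. Adding $2$ to both exponents wherever $e_i=2$ shows that $[e]\approx[d]\approx[e']$ holds in $\mathbf W$.

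We can apply $[e]\approx[d]$ to $u$ and $[e']\approx[d]$ to $v$. In a block with two $x$'s, temporarily double one of them to supply a factor $x^2$, which the identity leaves unchanged. This equalizes the blocks.

Let $xy$ be an adjacent inverted pair to which neither $\mathrm C$ nor $\mathrm C^*$ applies. The reduced identity has the form (E2), where $U$ is one of
$$\underline{xy},\quad \underline{xy}x,\quad y\underline{xy},\quad y\underline{xy}x,\quad x\underline{xy},\quad \underline{xy}y,\quad x\underline{xy}y .$$
Let $U''$ be $U$ with the underlined pair swapped. Write $\sim$ for equivalence in $\mathbf W$ in the context $\alpha,\beta$. This relation is compatible with multiplication by $x$ and $y$.

We claim that $U\sim U''$. In the first four cases, $U'=U''$. In the fifth, $U\sim xU\sim xU'\sim xyx$, and the sixth is dual. In the last, $U\sim xUy\sim xU'y\sim xyxy$ by Lemma 3.

Now use $\mathrm I$ to insert copies of $x,y$ into $u$, so that $U$ appears as a factor around the pair and the required squares appear in the other blocks. Apply $\alpha U\beta\approx\alpha U''\beta$ and delete the copies. This performs the swap. Only finitely many pairs $(U,U'')$ occur, so $\mathbf T$ satisfies DCC.

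## 4. A test for wildness

In §§4–6 we make the following self-dual assumptions:

> $\mathbf V$ is not wild and lies in neither $\mathbf O$ nor $\mathbf O^*$. The word $xyx$ is an isoterm for $\mathbf V$. Either $x^2$ is an isoterm or $\mathbf V$ satisfies $x^2\approx x^3$.

We show that $\mathbf V$ lies in one of $\mathbf P,\mathbf P^*,\mathbf S,\mathbf S^*,\mathbf T$. Equivalence now means equivalence in $\mathbf V$.

Restriction gives the following facts.

- Equivalent words have the same letters, and the same simple letters in the same order.
- If a letter occurs exactly twice, in different blocks, it does so in the same two blocks of every equivalent word.
- If $\sigma_3$ fails, a left letter and a right letter keep their order in the central block.
- If $\sigma_2$ fails, two left letters keep their order in the central block.

**Lemma 4.** *Let $B$ be a frame with $n\ge2$ occurrences of $x$ inserted. Suppose $\langle B\rangle$ is equivalent to a word $w$ in which $x$ is gathered and all inner letters are central. If the central block of $w$ is $B_1x^mB_2$, where $m\ge0$ and $B_1B_2$ avoids $x$, then $\langle B\rangle\approx\langle B_1x^nB_2\rangle$.*

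*Proof.* Restrict $w\approx\langle B\rangle$ to $x$ and the separators, and apply the resulting identity to $w$. ∎

### Gadgets

Fix an infinite antichain $\tau_1,\tau_2,\dots$ of permutations. Any permutation or its reverse is indecomposable under direct sum. After passing to a subfamily and possibly reversing, we may assume that all $\tau_i$ are indecomposable.

A *gadget* is a plain frame
$$G_i=r_0g_1r_1\cdots g_nr_n$$
with right letters $r_k$ and left letters $g_k$, called *marks*. The order of the outer occurrences of the marks, relative to their central order, is the direct sum of $c+1$ copies of $\tau_i$.

We use families of framed identities $\varepsilon_i:u_i\approx v_i$ whose frames differ only in their gadgets. The constant $c$ is the number of central letters outside the gadgets. If a frame has several gadgets, they use disjoint letters and come in the same order outside as in the centre.

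Fix $i$. A word is *marked* if, for each gadget of $u_i$:

- every mark occurs exactly twice;
- the first occurrences lie in different blocks;
- the first occurrences, and likewise the second occurrences, are ordered as in $u_i$.

Since $\sigma_2$ or $\sigma_3$ fails, every word equivalent to $u_i$ is marked.

A *move* is an application of some $\varepsilon_j$, $j\ne i$, in either direction. Its *support* is the factor that is the image of the central block. The support lies in one block, because all central letters are multiple. We write $X,Y$ for the images of $x,y$, and ignore moves that change nothing.

**Lemma 5.** *The support of a move on a marked word cannot contain the second occurrences of all marks of a gadget.*

*Proof.* Suppose it does. The second occurrence of each mark $g$ lies in the image of a central occurrence of some letter $d(g)$. Since $d(g)$ is multiple and $g$ occurs twice, $d(g)$ occurs exactly twice. Its first and second occurrences cover the first and second occurrences of $g$.

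The image of $d(g)$ has no simple letter, whereas the first occurrences of different marks are separated by simple letters. So $d$ is injective and preserves both orders.

No $d(g)$ is a right letter, so all but at most $c$ of them are marks. One of the $c+1$ copies of $\tau_i$ therefore embeds in a direct sum of copies of $\tau_j$. Being indecomposable, it embeds in $\tau_j$, a contradiction. ∎

**The test.** Suppose that for each $i$ some set $\mathcal K_i$ of words contains $u_i$, omits $v_i$, and is closed under equivalence and moves. Then no $\varepsilon_i$ follows from the others in $\mathbf V$. So $\mathbf V$ is wild, contrary to assumption. Unless stated otherwise, $\mathcal K_i$ is the equivalence class of $u_i$.

**Lemma 6.** *Let $F$ be a frame. Suppose that in every word equivalent to $\langle F\rangle$, all inner letters are central and no two distinct inner letters are adjacent. Then $\mathrm C$ holds for $F$. In particular, $\mathbf V$ satisfies plain $\mathrm C$ and, dually, plain $\mathrm C^*$.*

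*Proof.* Suppose an instance fails. Replace $F$ by $G_iF$ to obtain a failing identity $\varepsilon_i$. In any $w\approx u_i$, the central marks lie between the second $x$ and the second $y$, because $\sigma_2$ or $\sigma_3$ fails.

A move on $w$ interchanges $XY$ and $YX$. So the replaced factor contains two adjacent distinct letters, both of which occur later in the support. If one is inner, then both are repeated in the central block. Both are then inner, which is excluded.

Hence the two letters share two blocks, so they are $x$ and $y$. The support then contains all central marks, contrary to Lemma 5. Thus there are no moves, and the test gives a contradiction. ∎

## 5. The case where $\sigma_3$ fails

If plain $\mathrm L_2$ or plain $\mathrm L_2^*$ holds, Lemmas 2 and 6 put $\mathbf V$ in $\mathbf P$ or $\mathbf P^*$. Assume that both fail. We prove that $\mathbf V\subseteq\mathbf T$.

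Call a plain frame $F$ *locked* if left and right letters alternate in it. Then $\langle F\rangle$ is an isoterm.

### Step 1. Fixing the endpoints

*There is a nonempty plain frame $F_L$ such that the central block of every word equivalent to $\langle xF_Lx\rangle$ begins with $x$. Dually, there is a frame $F_R$ for which it always ends with $x$.*

Suppose there is no $F_L$. Choose a locked plain frame $F=F_1F_2$ such that $\mathrm L_2^*$ fails for $F_1$ and $\mathrm L_2$ fails for $F_2$.

Every word equivalent to $\langle xFx\rangle$ is $\langle F\rangle$ with $x$'s inserted. Choose such a word $w$ whose vector of exponents of $x$ at the $|F|+1$ central positions is lexicographically least.

If two entries are nonzero, then $w$ contains $xHx$ for a nonempty factor $H$ of $F$. By supposition, $\langle xHx\rangle$ is equivalent to a word whose central block does not begin with $x$. Applying this identity decreases the vector. So the central block of $w$ is $B_1x^mB_2$, with $B_1B_2=F$.

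If $m\ge1$, plain $\mathrm C$ and $\mathrm C^*$ gather $x$ in the outer blocks. Whenever $x$ is gathered, Lemma 4 gives $\langle xFx\rangle\approx\langle B_1x^2B_2\rangle$. Either $B_1$ contains $F_1$ or $B_2$ contains $F_2$, and restriction gives a contradiction.

In the remaining case, $m=0$ and an outer block contains $xhx$ for a letter $h$ of $F$. Restriction gives $tx^2s\approx x^itsx^j$, and hence $tx^2\approx x^itx^j\approx x^2t$. Delete $h$ and move the resulting factor $x^2$ to the boundary between $F_1$ and $F_2$. As before, we obtain $\langle xF_1F_2x\rangle\approx\langle F_1x^2F_2\rangle$ with $h$ deleted. One of $F_1,F_2$ is intact, again a contradiction.

### Step 2. Locking squares

*In this step, suppose that plain $\mathrm D$ and $\mathrm D^*$ hold.* In particular, $x^2\approx x^3$.

Call a left or right letter $h$ a *right barrier* if no word equivalent to $\langle z^2h\rangle$ has a $z$ after the central $h$. This depends only on whether $h$ is left or right. Define *left barriers* dually.

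Put $e=z^2$. If $h$ is not a right barrier, then $\langle eh\rangle\approx\langle ehe\rangle$. To see this, take a witnessing identity and substitute $z\mapsto z^2$. If the resulting central block ends with $e$, substitute $s\mapsto es$. Otherwise $z$ occurs after $s$, and restriction gives $es\approx se$ or $es\approx ese$. Either implies the claim.

If there were no right barrier, then for every plain frame $F=h_1\cdots h_k$ we would have
$$\langle zFz\rangle\approx\langle eFe\rangle\approx\langle eh_1e\cdots h_ke\rangle\approx\langle eF\rangle .$$
This is plain $\mathrm L_2$. So right barriers exist, and dually so do left barriers.

In particular, no identity $z^2s\approx z^isz^j$ with $j\ge1$ holds, and neither does its mirror image. So a multiple letter confined to one block stays in that block in all equivalent words.

Call a square frame *locked* if each pair of adjacent atoms is of one of these types:

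- a left and a right letter, in either order;
- a left barrier followed by a square;
- a square followed by a right barrier.

For locked $F$, the words equivalent to $\langle F\rangle$ differ from it only by raising the exponents of its squares. Every square frame can be locked by inserting left and right letters between its atoms.

### Step 3. Doubling

*The schemes $\mathrm D,\mathrm D^*$ hold for all square frames.*

We run the following argument twice. The first time, "frame" means plain frame. This establishes the hypothesis of Step 2. The second time, it means square frame.

Suppose $\mathrm D$ fails for a frame $F$. If $x^2$ is an isoterm, take $F$ empty. If $x^2\approx x^3$ and $\mathrm D^*$ fails for some frame, let $F'$ be such a frame. Otherwise let $F'$ be empty. Lock
$$F_L\,F'\,G_i\,F\,F_R$$
in the same way for all $i$, obtaining $E_i$. The identities $\varepsilon_i:\langle xE_ix\rangle\approx\langle x^2E_ix\rangle$ fail.

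Let $w\approx u_i$. By Step 1, its central block begins and ends with $x$. If $x^2$ is an isoterm, these are the only $x$'s.

If $x^2\approx x^3$, only one central $x$ precedes the first letter of $F$. Otherwise restriction makes $\langle xFx\rangle$ equivalent to a word whose central block begins with $x^2$, and substituting $t\mapsto tx$ gives $\mathrm D$ for $F$. Dually, if $F'$ is nonempty, only one central $x$ follows $F'$.

In all cases we therefore have:

1. The central marks lie between the first two central $x$'s.
2. Either there are only two central $x$'s, or $x^2\approx x^3$ and $\mathrm D^*$ holds for all frames.

In the latter case, every central $x$ except the first can be doubled, since the factor between consecutive $x$'s is a product of powers of distinct multiple letters.

Consider a move on $w$. It interchanges $XZX$ and $X^2ZX$ for some $Z$, so $X$ consists of $x$ and inner letters. We show that the result is equivalent to $w$.

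*The support is in an outer block.* This occurs only in the plain round, with $x^2\approx x^3$. Then $X$ is a power of $x$, and the block has at least two $x$'s before and after the move. Gather them by plain $\mathrm C$ or $\mathrm C^*$ and use $x^2\approx x^3$.

*The support is central and $X$ is a power of $x$.* By property 1 and Lemma 5, the support omits the first central $x$. The move changes the length of a later run, which is valid by property 2.

*$X$ contains an inner letter $z$.* Since $E_i$ is locked, the support is a word in $x,z$. It contains neither end of the central block, as $F_L,F_R$ are nonempty and plain. If it contains exactly one $x$, temporarily double that $x$ by property 2. Then apply Lemma 3.

The test gives a contradiction. The argument for $\mathrm D^*$ is dual.

By Lemma 6 and restriction, $\mathrm C$ and $\mathrm C^*$ now hold for all square frames. By Lemma 2(c), $\mathbf V$ satisfies $\mathrm D,\mathrm D^*,\mathrm C,\mathrm C^*$ in general.

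### Step 4. Insertion

For a square frame with atoms $H=h_1\cdots h_k$, where $k\ge1$, we prove
$$\langle xHx\rangle\approx\langle xh_1xh_2\cdots xh_kx\rangle. \tag{2}$$
This gives $\langle xH_1H_2x\rangle\approx\langle xH_1xH_2x\rangle$ for square frames $H_1,H_2$. The scheme $\mathrm I$ then follows by doubling, as in Lemma 2(c).

By restriction and doubling, it suffices to treat locked $H$. Take a locked counterexample with $k$ least, so $k\ge2$. Minimality has the following consequence.

> (†) Let a central factor begin and end with $x$. Suppose that deleting $x$ from it gives $h_a\cdots h_b$, up to positive exponents of the inner letters. If no gap between consecutive $x$'s involves all $k$ atoms, the factor can be replaced by $xh_ax\cdots h_bx$.

We use (†) in words where the inner letters remain multiple and central. To prove it, make every run of an inner letter in the factor a square, and apply (2) to each gap. Then shorten the runs of $x$ by $\mathrm D,\mathrm D^*$, and replace $xz^2xz^2x$ by $xz^2x$ using Lemma 3.

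No word equivalent to $\langle xHx\rangle$ has an $x$ between the last letter of $h_1$ and the first letter of $h_2$. Otherwise, substituting $t\mapsto tx$ and $s\mapsto xs$ and using $\mathrm D,\mathrm D^*$, we could assume that its central block begins and ends with $x$. Then (†) would give (2).

Insert $G_i$ between $h_1$ and $h_2$, padded to a plain word $G_i'$ so that the frame is locked. By the preceding paragraph, the identities
$$\varepsilon_i:\ \langle xh_1G_i'h_2\cdots h_kx\rangle\approx\langle xh_1\,x\,G_i'h_2\cdots h_kx\rangle$$
fail, and no $w\approx u_i$ has an $x$ between $h_1$ and $h_2$.

A move on $w$ interchanges $XY_1Y_2X$ and $XY_1XY_2X$. If $X$ contains an inner letter $z$, the support is a word in $x,z$. The move is then valid by doubling and Lemma 3.

Otherwise $X$ is a power of $x$. By Lemma 5, the support lies entirely on one side of $G_i'$. If the support is a power of $x$, use $x^2\approx x^3$. If not, (†) reduces the support and its replacement to the same word.

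The test gives a contradiction. Hence $\mathbf V\subseteq\mathbf T$.

## 6. The case where $\sigma_3$ holds

By Lemmas 2 and 6, $\mathbf V$ satisfies $\mathrm C,\mathrm C^*$. If $\lambda_2$ or $\lambda_2^*$ holds, then $\mathbf V$ lies in $\mathbf P$ or $\mathbf P^*$. Assume that both fail. Throughout this section, $a$ denotes a right letter and $b$ a left letter.

**Lemma 7.** *Suppose $\lambda_n,\lambda_n^*$ fail and $z$ occurs $n$ times in a word, only in the central block. Then $z$ stays in that block in all equivalent words. The truth values of "all $z$ precede $b$" and "all $z$ follow $a$" are also preserved.*

*Proof.* Suppose a word equivalent to $\langle z^nb\rangle$ has a $z$ after the central $b$. Then $\sigma_3$ moves that $b$ to the front of its block and gathers $z$ in the outer block containing $b$. Lemma 4 gives $\lambda_n$, a contradiction.

This also excludes identities $z^ns\approx z^isz^j$ with $j\ge1$. By duality and restriction, $z$ stays central and both statements remain true if they were true. If $z$ occurs $m$ times in the equivalent word, then $z^m\approx z^n$. So $\lambda_m,\lambda_m^*$ fail, and the argument applies in reverse. ∎

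In particular, suppose that $x,z$ each occur twice and the central block has the pattern $x\cdots a\cdots z^2\cdots b\cdots x$. Then in every equivalent word,
$$\text{first }x\;<\;a\;<\;\text{all }z\;<\;b\;<\;\text{last }x. \tag{3}$$

### 6.1. If $x^2\approx x^3$, then $\mathbf V\subseteq\mathbf T$

By Lemma 1(a), $\mathrm D$ and $\mathrm D^*$ are equivalent for each filler, and $\mathrm D$ implies $\mathrm I$. By Lemma 2(c), it suffices to prove $\mathrm D$ for square frames.

Suppose it fails for $F$. Add letters so that $F$ has a square and each square lies in a factor of the form $az^2b$. Let $\varepsilon_i$ be $\langle xFG_ix\rangle\approx\langle x^2FG_ix\rangle$, and let $w\approx u_i$.

The word $w$ has exactly two $x$'s. Otherwise, by Lemma 1(a) and $x^2\approx x^3$, the substitution $x\mapsto x^2$ would preserve its class. This would give $u_i\approx\langle x^2FG_ix^2\rangle\approx v_i$.

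By (3), the central marks lie between the two $x$'s. So in any move, $X$ consists of inner letters, by Lemma 5. The move only inserts or deletes middle occurrences of inner letters.

Let $z$ be inner, with its factor $az^2b$ in $F$. By Lemma 7, all $z$'s of $w$ lie between $a$ and $b$. Also, $x$ and each other inner letter have an occurrence before $a$ or after $b$. So every other letter between the first and last $z$ also occurs outside that interval.

By Lemma 1 and $z^2\approx z^3$, all middle occurrences of $z$ can therefore be deleted. This remains true after middle occurrences of any inner letters are inserted or deleted. Hence moves preserve the class of $w$, and the test gives a contradiction.

### 6.2. If $x^2$ is an isoterm, then $\mathbf V$ lies in $\mathbf S$ or $\mathbf S^*$

Now a letter occurring twice occurs twice in every equivalent word.

**Step 1.** *Some $\lambda_n$ or $\lambda_n^*$ holds.*

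Suppose not. Let $\varepsilon_i$ be $\langle x\,az^2G_i\,x\rangle\approx\langle x^2az^2G_i\,x\rangle$. Let $\mathcal K_i$ consist of the words $w$ such that:

- deleting $z$ from $w$ and from $u_i$ gives equivalent words;
- $z$ occurs at least twice, and only between the central occurrences of $a$ and $g_1$.

This set contains $u_i$, omits $v_i$, and is closed under equivalence by Lemma 7. Its words are marked. In each of them, the first $x$ precedes $a$ and the second follows all marks. By Lemma 5, $X$ is a power of $z$ in every move, so moves preserve $\mathcal K_i$. The test gives a contradiction.

**Step 2.** *For every frame $F$, the word $\langle x^2Fx\rangle$ is equivalent to a word in which $x$ is gathered.*

Suppose $F$ is a counterexample, and let $w\approx\langle x^2Fx\rangle$. By Lemma 1, all $x$'s of $w$ lie in one block, and some other letter has all its occurrences between the first and last $x$. That letter is inner.

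Moreover, $w$ has exactly three $x$'s. If it had $m\ge4$, then $x^3\approx x^m$. By Step 1 and Lemma 1(c), $\lambda_3$ or $\lambda_3^*$ would hold, say $\lambda_3$. Move the middle $x$'s to obtain a factor $xfx^{m-1}$. The power $x^{m-1}$ passes leftwards over non-first occurrences by $\lambda_{m-1}$ and over non-last ones by $\sigma_3$. This gathers $x$, a contradiction.

After the first occurrence of each inner letter of $F$, insert a copy of $az^2G_i$ on new letters. Call the resulting frame $E_i$, and let $\varepsilon_i$ be $\langle x^2E_ix\rangle\approx\langle x^3E_ix\rangle$.

By restriction, every word equivalent to $u_i$ has exactly three $x$'s, so $\varepsilon_i$ fails. In such a word, the $x$'s enclose both occurrences of some inner letter of $F$. By (3), applied to that letter, they enclose the central marks of a gadget.

Only $x$ occurs three times, so the support of any move contains all three $x$'s. By Lemma 5 there are no moves, and the test gives a contradiction.

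**Step 3.** *$\mathrm L_3$ or $\mathrm L_3^*$ holds.*

By Step 2 and Lemma 4, for each frame $F$ we have
$$\langle x^2Fx\rangle\approx\langle B_1x^3B_2\rangle,\qquad \langle B_1B_2\rangle\approx\langle F\rangle .$$
If $B_1$ contains a right letter, restriction and $\sigma_3$ give $\lambda_3^*$. If $B_2$ contains a left letter, they give $\lambda_3$. For $F=az^2b$, Lemma 7 gives $B_1B_2=F$, so one of these happens. By symmetry, assume $\lambda_3$.

For arbitrary $F$, the factor $x^3$ now passes leftwards over each letter of $B_1$:

- over non-first occurrences, by $\lambda_3$;
- over right letters, by $\lambda_3^*$, which holds if $B_1$ has any;
- over the first occurrence of an inner letter $z$, since $\mathrm C$ and $\sigma_3$ give $zx^3\cdots z\approx x^2zx\cdots z\approx x^3z\cdots z$.

This proves framed $\mathrm L_3$, and Lemma 2(a) applies.

**Step 4.** *$\mathrm K$ and $\mathrm K^*$ hold.*

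By duality and Lemma 2(d), it suffices to prove framed $\mathrm K$. Take a failing framed instance $u\approx v$ whose frame $F$ has the fewest inner letters. Obtain $\varepsilon_i$ by inserting $az^2G_i$, on new letters, in front of $F$. Let $\mathcal K_i$ consist of the words $w$ such that:

1. deleting $y$ from $w$ and from $u_i$ gives equivalent words;
2. deleting the new letters from $w$ gives a word equivalent to $u$.

This set contains $u_i$, omits $v_i$, and is closed under equivalence.

Let $w\in\mathcal K_i$. By condition 1, $w$ is marked and only $y$ can occur more than twice. By Lemma 7, the central marks lie between the two $x$'s, and the first $x$ precedes all inner letters.

In a move on $w$, the word $Y$ occurs three times, so it is a power of $y$. Hence condition 1 is preserved.

By Lemma 5, $X$ avoids $x$, so it consists of $y$ and inner letters. The move is therefore a sequence of swaps of $y$ with the first occurrence of an inner letter $z'$. In each swap, two $y$'s follow the second $z'$.

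After deleting the new letters, each swap is trivial or an instance of $\mathrm K$. If its filler contains $y$, it holds by $\mathrm C$. Otherwise the letters repeated in the filler are inner letters of $F$ other than $z'$, so it holds by minimality. Thus condition 2 is preserved, and the test gives a contradiction.

Hence $\mathbf V$ lies in $\mathbf S$ or $\mathbf S^*$.

## 7. Conclusion of the proofs

*Proof of the Theorem.* Section 3 proves the first assertion. Suppose $\mathbf V$ satisfies (a), (b) or (c) and lies in none of the seven varieties.

An aperiodic variety for which $x^2$ is not an isoterm satisfies $x^2\approx x^3$. By §§4–6, it remains only to check that $xyx$ is an isoterm.

Suppose it is not. If $x^2$ is an isoterm, then $xyx\approx x^2y$ or $xyx\approx yx^2$ holds. Otherwise we are in case (c), and $x^2$ is a central idempotent. Then either $x\approx x^2$ and $\mathbf V$ is commutative, or $xyx\approx x^iyx^j$ with $\max(i,j)\ge2$. Both alternatives give $xyx\approx x^2y$.

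The identity $xyx\approx x^2y$ implies $\sigma_2$ and $\sigma_3$. So $\mathbf V$ lies in $\mathbf O$ or $\mathbf O^*$, a contradiction. ∎

*Proof of Corollary 1.* It suffices to decide whether a finite monoid $M$ satisfies each scheme. If an instance fails under some assignment, identify the letters other than $x,y$ that have equal values. The result is a failing instance on at most $|M|+2$ letters.

For each assignment on this alphabet, only two things about each of $p,q,r,f,g$ matter: its value in $M$, and its letter counts truncated at $2$. These data range over a computable finite monoid, so the check is finite. ∎

*Proof of Corollary 2.* The first identity follows from $\sigma_1$ and also from $\mathrm C$. The second follows from $\sigma_2$. So each of the seven varieties satisfies one of them. ∎

## References

1. D. Glasson, The Rees quotient monoid $M(abba)$ generates a variety with uncountably many subvarieties, *Semigroup Forum* 109 (2024), 476–481.
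2. S. V. Gusev, Minimal monoids generating varieties with complex subvariety lattices, arXiv:2211.16012.
3. S. V. Gusev, Small monoids generating varieties with uncountably many subvarieties, arXiv:2411.15554.
4. S. V. Gusev, Varieties of monoids with a distributive subvariety lattice, arXiv:2403.07913.
5. S. V. Gusev, Finiteness conditions for lattices of monoid varieties, arXiv:2507.18257.
6. S. V. Gusev, Cross varieties of aperiodic monoids, arXiv:2608.06982.
7. G. Higman, Ordering by divisibility in abstract algebras, *Proc. London Math. Soc.* (3) 2 (1952), 326–336.
8. M. Jackson and E. W. H. Lee, Monoid varieties with extreme properties, *Trans. Amer. Math. Soc.* 370 (2018), 4785–4812.
9. E. W. H. Lee, Maximal Specht varieties of monoids, *Moscow Math. J.* 12 (2012), 787–802.
10. D. A. Spielman and M. Bóna, An infinite antichain of permutations, *Electron. J. Combin.* 7 (2000), N2.
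11. *The cardinalities of intervals of equational theories and logics*, arXiv:2603.27203.
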